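\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Entropy of rotating and dynamical horizons in higher derivative gravity\\
from surface term and auxiliary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the computation of entropy from the Virasoro algebra of a surface term to all
covariant Lagrangians of the metric, scalars and differential forms, with any finite number
of derivatives, and to horizons without symmetry. The surface term contains one auxiliary
scalar, fixed by the response of the action to a conical deformation. The Cardy formula gives
the Wald entropy on every bifurcate Killing horizon, and the conical entropy of Dong and of
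Miao and Guo on a general surface. We prove that this entropy obeys the linearized second law
in all these theories. It therefore equals Wall's entropy at first order, an agreement
previously established for $f(\mathrm{Riemann})$ gravity.
\end{abstract}

\maketitle

\section{Introduction}

The entropy of black holes \cite{Bek} is one of the few quantitative tests available for a
quantum theory of gravity. Carlip proposed to obtain it from a Virasoro algebra of horizon
diffeomorphisms and the Cardy formula \cite{Carlip,Cardy}. With charges taken from the bulk
action, this has been done for stationary horizons in $f(\mathrm{Riemann})$ gravity
\cite{CP}, for four-dimensional extremal horizons in general higher derivative gravity
\cite{Aze}, and with two Virasoro algebras for axisymmetric horizons in Einstein gravity
\cite{Chen}.

Majhi and Padmanabhan took the charges from the Gibbons--Hawking term instead \cite{MP}, and
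Zhang and Wang applied their method to Lovelock theories \cite{ZW}. Hirochi \cite{Hirochi}
reached general curvature squared gravity by means of an auxiliary tensor \cite{HT}. He found
an entropy proportional to the area. His derivation assumes a static metric and evaluates the
auxiliary field on the (A)dS vacuum, and it leaves the Kerr metric open.

On a horizon that is not stationary, Wald's formula \cite{IW} is ambiguous \cite{JKM}, and two
different ways of fixing it are known. One evaluates the action on a cone
\cite{FPS,Dong,Camps}; Miao and Guo extended it to derivatives of the curvature \cite{MG}. The
other, due to Wall, extracts the entropy from the null-null field equation, so that the
linearized second law holds by construction \cite{Wall,BDKP,HKR,WY}. The two were shown to
agree for curvature squared gravity \cite{BSW} and for $f(\mathrm{Riemann})$ gravity
\cite{Wall} by explicit calculation. We know of no proof for a general Lagrangian.

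Here we treat a general Lagrangian and assume no symmetry of the horizon. We construct a
surface term whose Cardy entropy $S$ is the conical entropy. This requires a new evaluation of
the bracket of charges, because the expression used in \cite{MP,Hirochi} has no central term
when all its contributions are kept. Our main result is Eq.~(\ref{main}): for every
first-order perturbation of a bifurcate Killing horizon, and on every cut, $S$ satisfies the
equation that defines Wall's entropy.

As in the earlier work, the definition of the bracket and the use of the Cardy formula are
prescriptions, and we do not count states. Our surface term is derived from the action reduced
to the two directions normal to the horizon. The proof of (\ref{main}) uses only the explicit
formula (\ref{s}) for the entropy density, so it does not depend on these prescriptions.

Section II gives the charges and their algebra, and Section III determines the auxiliary
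field. Section IV evaluates the entropy of stationary horizons. Section V proves the second
law and gives examples, and Section VI concludes.

\section{Noether charges and Virasoro algebra from surface term}

Let $\Sigma$ be a closed spacelike surface of codimension two in $D$ dimensions, with
coordinates $y^i$ and metric $h_{ij}$. Choose null normals $\ell$ and $n$ with $\ell$ future
directed and $\ell\cdot n=1$. The Fermi coordinates $(u,v,y)$ label the point
$\exp_y(un+v\ell)$, so that $ds^2=2\,du\,dv+h_{ij}dy^idy^j$ at $\Sigma$. The Gauss lemma reads
$ug_{u\mu}+vg_{v\mu}=\partial_\mu(uv)$. On the null hypersurface $\cH=\{u=0\}$ it gives
\begin{equation}
g_{v\mu}=\delta^u_\mu,\qquad \partial_ug_{vv}=0 .\label{gauss}
\end{equation}

On the timelike tubes $uv=\mathrm{const}>0$ we consider the surface term
\begin{equation}
I_{\rm B}=\frac1{2\pi}\int d^{D-1}x\sqrt{-\gamma}\,sK,\qquad K=\nabla_\mu N^\mu .\label{IB}
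\end{equation}
Here $N^\mu$ is the unit normal pointing away from $\Sigma$, and $s$ is a smooth auxiliary
scalar. Only the value of $s$ on $\Sigma$ will matter. Einstein gravity has $s=1/4G$. The
Noether potential of (\ref{IB}) is \cite{MP}
\begin{equation}
J^{\mu\nu}[\xi]=\frac{sK}{2\pi}\,(\xi^\mu N^\nu-\xi^\nu N^\mu).
\end{equation}

Fix $\kappa>0$ and set $v=e^{\kappa\tau}$, $\rho=\kappa uv$. By (\ref{gauss}),
\begin{equation}
g_{\tau\tau}=-2k\rho+O(\rho^2),\qquad g_{\tau\rho}=1+O(\rho),\qquad g_{\tau i}=O(\rho),
\label{form}
\end{equation}
with $k=\kappa$, and the other components are regular. The vector fields of \cite{MP}, written
for a future horizon, are
\begin{equation}
\xi=T(\tau)\,\partial_\tau-\rho\,T'(\tau)\,\partial_\rho .\label{xi}
\end{equation}
Their Lie bracket has the same form, with $T=T_1T_2'-T_2T_1'$. The variations
$\delta_\xi g=\pounds_\xi g$ and $\delta_\xi s=\pounds_\xi s$ preserve (\ref{form}) if $k$ is
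allowed to depend on $\tau$. With $\theta=\partial_\tau\ln\sqrt h$, they act on $\cH$ as
\begin{equation}
\delta_\xi k=(Tk)'+T'',\qquad \delta_\xi\theta=(T\theta)',\qquad
\delta_\xi(\sqrt h\,s)=T\partial_\tau(\sqrt h\,s).\label{dk}
\end{equation}

For any metric (\ref{form}) we have $g^{\rho\rho}=2k\rho+O(\rho^2)$, $g^{\rho\tau}=1+O(\rho)$,
$g^{\rho i}=O(\rho)$ and $\sqrt{-g}=\sqrt h+O(\rho)$. From
$N^\mu=g^{\mu\rho}/\sqrt{g^{\rho\rho}}$ we get $\sqrt{2k\rho}\,K\to k-k'/2k+\theta$ as
$\rho\to0$. The charge is therefore
\begin{equation}
Q[\xi]\equiv\Big\langle\lim_{\rho\to0}\int d^{D-2}y\sqrt{-g}\,J^{\tau\rho}\Big\rangle
=\frac1{2\pi}\Big\langle\int d^{D-2}y\sqrt h\,s
\Big(k-\frac{k'}{2k}+\theta\Big)\Big(T+\frac{T'}{2k}\Big)\Big\rangle .\label{Q}
\end{equation}
We take $T$ to have period $2\pi/\alpha$, with $\alpha>0$ arbitrary. The symbol
$\langle\cdots\rangle$ is the mean over one period in the limit $\tau\to-\infty$, where the
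cuts of $\cH$ approach $\Sigma$. The fields are smooth in $v$, so $\theta$, $\theta'$ and
$\partial_\tau(\sqrt h\,s)$ are $O(e^{\kappa\tau})$. They drop out of $Q$ and of its
variation. Thus
\begin{equation}
Q[\xi]=\frac{\kappa S}{2\pi}\langle T\rangle,\qquad
S\equiv\int_\Sigma d^{D-2}y\sqrt h\,s .\label{S}
\end{equation}

We use the bracket of \cite{Hirochi}, up to the sign convention for $\delta_\xi$,
\begin{equation}
[Q_1,Q_2]\equiv\delta_{\xi_2}Q[\xi_1]-\delta_{\xi_1}Q[\xi_2].\label{br}
\end{equation}
In \cite{MP,Hirochi} the variation is replaced by the Lie derivative of the Noether current.
This step removes the central term. In Rindler space, with static time
$t=\tau-(\ln\rho)/2\kappa$, one has $J^{t\rho}=\kappa s\,\xi^t/2\pi$, and the resulting
integrand is
\begin{equation}
\xi_1^\mu\partial_\mu J^{t\rho}[\xi_2]-\xi_2^\mu\partial_\mu J^{t\rho}[\xi_1]
=J^{t\rho}\big[[\xi_1,\xi_2]\big].
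\end{equation}
The central term reported there is what remains if $\xi^\rho\partial_\rho\xi^t$ is omitted.
That contribution is finite on the horizon, because $\rho\,\partial_\rho T=T'/2\kappa$ at fixed
$t$.

The Lie derivative moves the tubes together with the fields, whereas $\delta_\xi$ varies the
fields with the tubes fixed. A difference of this kind was identified as the source of central
terms in \cite{CS}. We therefore vary (\ref{Q}) directly. Inserting
$\delta k=\kappa T_1'+T_1''$ and integrating by parts,
\begin{align}
\delta_{\xi_1}Q[\xi_2]
&=\frac S{2\pi}\Big\langle T_2\,\delta k-\frac{T_2\,\delta k'}{2\kappa}
-\frac{T_2'\,\delta k'}{4\kappa^2}\Big\rangle\nonumber\\
&=\frac S{2\pi}\Big\langle\kappa T_2T_1'+\frac{T_2'T_1''}{4\kappa}
-\frac{T_1'T_2'}2+\frac{T_1''T_2''}{4\kappa^2}\Big\rangle .
\end{align}
The last two terms are symmetric and cancel in (\ref{br}). For the modes
$T_m=\alpha^{-1}e^{im\alpha\tau}$ we find
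\begin{equation}
i[Q_m,Q_n]=(m-n)Q_{m+n}+\frac c{12}m^3\delta_{m+n,0},\qquad
\frac c{12}=\frac{\alpha S}{4\pi\kappa},\qquad
Q_m=\frac{\kappa S}{2\pi\alpha}\delta_{m,0}.
\end{equation}
For $s=1/4G$ these are the values stated in \cite{MP}, now derived for an arbitrary surface.
When $S\ge0$ the Cardy formula gives
\begin{equation}
2\pi\sqrt{\frac{c\,Q_0}6}=S
\end{equation}
for all $\alpha$ and $\kappa$. It remains to find $s$.

\section{Surface term for higher derivative Lagrangians}

We consider the action $\int d^Dx\,\cL$ with $\cL=\sqrt{-g}\,L$. The scalar $L$ is a smooth
covariant function of the metric, the Riemann tensor, scalar and differential form fields, and
finitely many of their covariant derivatives. We write $\Phi$ for all the fields, with lower
indices.

Expand $\Phi$ in a Taylor series in $u$ and $v$. Let $\Phi_{pq}$ collect the monomials with $p$
factors of $u$ or $du$ and $q$ factors of $v$ or $dv$. Its boost weight is $q-p$. We call
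$\Phi$ \emph{one-sided} if $\Phi_{pq}=0$ for all $q>p$, and \emph{boost invariant} if
$\Phi_{pq}=0$ for all $q\ne p$. The curvature of the normal plane is switched on by
\begin{equation}
\Phi^{[A]}=\sum_{p,q}e^{\min(p,q)A}\,\Phi_{pq},\qquad A=A(z),\qquad z=\ln(uv).\label{def}
\end{equation}
The normal metric becomes $g_2=2e^Adu\,dv$, which is a cone if $\dot A=dA/dz$ is constant. For
the metric, (\ref{def}) is the squashed cone used in \cite{Dong,MG}.

We expand $\cL[\Phi^{[A]}]$ in the number of $z$ derivatives. Each order is a formal Laurent
series in $u$ and $v$, with coefficients depending on $A$ and $y$. We write $\Res$ for the
coefficient of $1/(uv)$. It is the part of the action that is invariant under rescalings of
$u$ and $v$. With $A_{mn}=\partial_u^m\partial_v^nA$ and $m,n\ge1$,
\begin{equation}
A_{m0}=\frac{(-1)^{m-1}(m-1)!}{u^m}\dot A+\cdots,\qquad
A_{mn}=\frac{(-1)^{m+n}(m-1)!\,(n-1)!}{u^mv^n}\ddot A+\cdots,
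\end{equation}
and similarly for $A_{0n}$. The omitted terms have the same powers of $u,v$ and more
derivatives. A pole in both variables needs at least two derivatives, so
\begin{equation}
\Res\cL[\Phi^{[A]}]=X(A)\ddot A+Y(A)\dot A^2+\cdots,\label{res}
\end{equation}
where
\begin{equation}
X=\sum_{m,n\ge1}(-\partial_u)^{m-1}(-\partial_v)^{n-1}\frac{\partial\cL}{\partial A_{mn}},
\qquad
Y=\sum_{m,n\ge1}(-\partial_u)^{m-1}(-\partial_v)^{n-1}
\frac{\partial^2\cL}{\partial A_{m0}\,\partial A_{0n}}\label{XY}
\end{equation}
are evaluated at constant $A$ and $u=v=0$. The sums are finite and involve finitely many
Taylor coefficients. We need three properties of this expansion.

\emph{(a) Divergences.} Since $\partial_u(Fu^av^b)=(aF+\dot F)u^{a-1}v^b$ for $F=F(z,y)$, any
vector density $W^\mu$ satisfies
\begin{equation}
\Res\partial_\mu W^\mu=\frac d{dz}\big([W^u]_{0,-1}+[W^v]_{-1,0}\big)+\partial_i\Res W^i,
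\label{div}
\end{equation}
where $[\cdots]_{a,b}$ is the coefficient of $u^av^b$.

\emph{(b) Scaling.} Shifting $A$ by a constant $A_0$ acts on a term $e^{jA}\Phi_{pq}$ as the
rescaling $v\to e^{A_0}v$ followed by multiplication by $e^{-(q-j)A_0}$. The rescaling changes
neither the residue of a scalar density nor the bracket in (\ref{div}). Hence $X(A)$ and
$Y(A)$ equal $X(0)$ and $Y(0)$ evaluated on the fields
\begin{equation}
\Phi_\lambda=\sum_{p,q}\lambda^{\max(q-p,0)}\,\Phi_{pq},\qquad\lambda=e^{-A}.\label{lam}
\end{equation}

\emph{(c) Absence of poles.} Let $\dot A=\epsilon$ be constant. If a collection of tensors
$\Phi$ is one-sided, then tensors and densities built covariantly from $\Phi^{[A]}$ contain no
negative power of $v$. If it is boost invariant, they contain no negative power of $u$ either.

To prove this, note that for one-sided fields (\ref{def}) is the substitution
$v\to\tilde v=e^Av$, $dv\to e^Adv$. In the frame $e_1=\partial_u$, $e_2=e^{-A}\partial_v$,
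$e_i=\partial_i$, the components of $\Phi^{[A]}$ and of the inverse metric are power series in
$u$ and $\tilde v$. Moreover
\begin{equation}
e_1\tilde v=\frac{\epsilon\,\tilde v}u,\qquad e_2\tilde v=1+\epsilon,\qquad
[e_1,e_2]=-\frac\epsilon u\,e_2,
\end{equation}
and the other commutators vanish. The series in $\epsilon$, $u^{\pm1}$ and $\tilde v$ with no
negative power of $\tilde v$ thus form an algebra that is closed under the frame derivatives
and contains the structure functions. It contains the frame components of the connection, the
curvature and all covariant derivatives. These are regular at order $\epsilon^0$, so smooth
functions of them belong to the algebra as well. Passing to coordinate components only adds
powers of $e^A$. This proves the first statement, and exchanging $u$ with $v$ proves the
second.

By (c), $Y$ vanishes on one-sided fields. The fields (\ref{lam}) are one-sided at $\lambda=0$,
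so $Y$ is a smooth function of $\lambda\in[0,1]$ that vanishes at $\lambda=0$. The integral
$Z(A)=\int_A^\infty Y\,dA'$ therefore converges and depends smoothly on the fields. It is the
only primitive of $-Y$ that vanishes at the tip $A\to\infty$ of a cone with a deficit angle.
Using $\sqrt{-g_2}\,R_2=-2\ddot A/(uv)$, we rewrite (\ref{res}) as
\begin{equation}
\frac{X\ddot A+Y\dot A^2}{uv}=\frac{\sqrt h}{4\pi}\,s\sqrt{-g_2}\,R_2
-\frac1{uv}\frac d{dz}\big(Z\dot A\big),\qquad \sqrt h\,s=-2\pi(X+Z).\label{dil}
\end{equation}
Up to the total derivative, this is two-dimensional dilaton gravity. We promote $s$ to an
independent auxiliary scalar and impose its value with a Lagrange multiplier. The constraint
contains no derivative of $A$. The surface term that makes this reduced action stationary at
fixed $s$ and fixed boundary metric is then $sK/2\pi$, which is (\ref{IB}). The
two-dimensional and $D$-dimensional extrinsic curvatures differ in (\ref{Q}) only by $\theta$,
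which dropped out.

The actual geometry has $A=0$, and the auxiliary field on $\Sigma$ is
\begin{equation}
s=-\frac{2\pi}{\sqrt h}\left(X[\Phi]+\int_0^1\frac{d\lambda}\lambda\,Y[\Phi_\lambda]
\right)_{A=0}.\label{s}
\end{equation}
Fermi coordinates are unique up to changes of $y$ and the boosts
$(u,v)\to(e^{\beta(y)}u,e^{-\beta(y)}v)$. These preserve $p$, $q$, $z$ and the residue, so $s$
is a scalar on $\Sigma$. For pure gravity the two terms of (\ref{s}) are the generalized Wald
entropy and the anomaly of entropy of Miao and Guo \cite{MG}. The Cardy entropy (\ref{S}) is
thus the conical entropy.

\section{Entropy for stationary horizons}

Let $\Phi$ be smooth and invariant under a Killing field with a bifurcate horizon and a compact
bifurcation surface $\cB$. The horizon may rotate. In the Fermi coordinates $(U,V,y)$ of $\cB$
the Killing field is a multiple of
\begin{equation}
\chi=V\partial_V-U\partial_U .
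\end{equation}
We assume that its orbits are complete, so that its flow extends the coordinates to a
neighborhood of all of $\cH=\{U=0\}$. A cut of $\cH$ is a surface $V=f(y)$.

Let $\Phi_{pq}(\beta)$ be the Taylor coefficients in the Fermi coordinates of the cut
$V=\beta f$, with $\ell=\partial_V$. They are continuous in $\beta\in[0,1]$. The isometry
$(U,V)\to(U/\beta,\beta V)$ gives
\begin{equation}
\Phi_{pq}(1)=\beta^{\,q-p}\,\Phi_{pq}(\beta).
\end{equation}
Letting $\beta\to0$ shows that \emph{the fields are one-sided at every cut}. The same isometry
and continuity show that $S$ has the same value on every cut as on $\cB$.

On $\cB$ the fields are boost invariant and $Y=0$. The coefficient $X$ follows from the linear
variation $\delta\Phi=A\,\pounds_{v\partial_v}\Phi$. Integrating by parts as in \cite{IW},
\begin{equation}
\delta\cL=\sqrt{-g}\,P^{\mu\nu\rho\sigma}\delta R_{\mu\nu\rho\sigma}
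+(\text{terms linear in }\delta\Phi\text{ and }\delta\Gamma)+\partial_\mu W^\mu .
\end{equation}
Here $P^{\mu\nu\rho\sigma}$ is the Euler--Lagrange derivative of $L$ with respect to the
Riemann tensor. The density $W^\mu$ is linear in the variations of the curvature, the matter
fields and their covariant derivatives. By (c) its poles start at order $\ddot A$, so by (a) it
adds only a $y$ divergence to $X$. The middle terms have at most one derivative of $A$ and no
residue. At $u=v=0$ the derivative $A_{11}$ occurs only in
$\delta R_{uvuv}=A_{11}+\cdots$ and its permutations. Hence $X=4\sqrt h\,P^{uvuv}$ up to a
divergence, and
\begin{equation}
S=-2\pi\int_{\cB}d^{D-2}y\sqrt h\,P^{\mu\nu\rho\sigma}\epsilon_{\mu\nu}\epsilon_{\rho\sigma},
\label{wald}
\end{equation}
where $\epsilon_{\mu\nu}$ is the binormal. This is the Wald entropy.

For $f(\mathrm{Riemann})$ gravity the auxiliary tensor of \cite{Der,HT,Hirochi} leads on shell
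to the surface Lagrangian $4P^{\mu\nu\rho\sigma}N_\mu N_\rho K_{\nu\sigma}$. Near a Killing
horizon the components of $P$ in an orthonormal frame adapted to the tube are bounded, and only
the time-time component of $K_{\mu\nu}$ grows like $\rho^{-1/2}$. Both facts survive the
transformations (\ref{xi}). That Lagrangian therefore has the same leading term $sK/2\pi$, and
the same charges, as (\ref{IB}). This settles the question about rotating metrics raised in
\cite{Hirochi}.

\section{Entropy for dynamical horizons}

Write $\delta\cL=\cE\cdot\delta\Phi+\partial_\mu W^\mu$, where $W^\mu$ is now the covariant
symplectic potential \cite{IW}. The metric part of $\cE$ is
$\cE^{\mu\nu}=-\frac12\sqrt{-g}\,E^{\mu\nu}$, so an external source enters as
$E_{\mu\nu}=T_{\mu\nu}$. The linearization $\cE'$ of $\cE$ is formally self-adjoint, being the
second variation of the action.

Let the stationary fields of Section IV solve $\cE=0$. Then $\cE'[\pounds_\zeta\Phi]=0$ for
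every vector field $\zeta$, including distributional ones. Consider any one-parameter
deformation of the fields and of $\cH$ in which $\cH$ stays null. We use diffeomorphisms to keep
$\cH$, its generators and the affine parameter $V$ fixed. The perturbation $\psi=\delta\Phi$
then has $\delta g_{VV}=0$ on $\cH$. It need not solve any equation.

We shall show that, if $\psi$ is cut off so as to have compact support, then on any cut
$\Sigma=\{V=f(y)\}$
\begin{equation}
\delta S=-2\pi\int_{V>f}dV\,d^{D-2}y\sqrt h\,(V-f)\,\delta E_{VV}.\label{int}
\end{equation}
The cutoff function equals one near $\Sigma$. The proof has three steps.

\emph{Step 1: localization.} For every compactly supported $\psi$ with $\delta g_{VV}=0$ on
$\cH$,
\begin{equation}
\int_{\cH}dV\,d^{D-2}y\sqrt h\,(V-f)\,\delta E_{VV}=0 .\label{mom}
\end{equation}
This is essentially contained in \cite{Wall,WY}, and we include a short proof.

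On $\cH$, $\delta E_{VV}$ is a sum of terms
$C(V,y)\,\partial_V^n\partial_U^m\partial_y^l\psi_I$. Let $w_I$ be the number of $V$ indices
minus the number of $U$ indices of the component $\psi_I$. Boost invariance makes $C$
homogeneous in $V$ of degree $n-m+w_I-2$. Since $C$ is smooth at $V=0$, it is a monomial or
zero. Forms have $w_I\le1$, and $\delta g_{VV}$ vanishes on $\cH$. Every surviving term thus has
$w_I-m\le1$, so its degree is less than $n$ and its integral along each generator vanishes.
This removes the term in (\ref{mom}) proportional to $f$.

For the other term take $\zeta=\Theta(U)\chi$, with $\Theta$ the step function. By
(\ref{gauss}), $\pounds_\zeta g=2V\delta(U)\,dU^2$. For a form $B$ we have
$\pounds_\zeta B=\delta(U)\,dU\wedge\iota_\chi B=0$, because the components $B_{Vi\cdots j}$
have positive weight and vanish on $\cH$. Self-adjointness now gives
\begin{equation}
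0=\int d^Dx\,\psi\cdot\cE'[\pounds_\zeta\Phi]=\int d^Dx\,\pounds_\zeta\Phi\cdot\cE'[\psi]
=-\int_\cH dV\,d^{D-2}y\sqrt h\,V\delta E_{VV},
\end{equation}
which proves (\ref{mom}).

Near $\cH$, a perturbation that vanishes around $\Sigma$ is the sum of a part to the future and
a part to the past of $\Sigma$. By (\ref{mom}), neither part contributes to (\ref{int}). We may
therefore assume that $\psi$ is supported in the Fermi chart $(u,v,y)$ of $\Sigma$, in which
$v=V-f$ on $\cH$.

The perturbed and unperturbed Fermi charts coincide on $\cH$, since the generators and their
parameter are the same. Adding to $\psi$ a term $\pounds_\zeta\Phi$, with $\zeta$ compactly
supported and zero on $\cH$, thus turns $\psi$ near $\Sigma$ into the variation of the Fermi
components. This changes none of $\delta S$, $\delta E_{VV}$ and $\delta g_{VV}|_\cH$.

\emph{Step 2: variation of the auxiliary field.} Consider one term of the deformed
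perturbation, $\psi^{[A]}=e^{jA}\psi_{pq}$, and put $r=q-j\ge0$. The rule (\ref{def}) has
$j=\min(p,q)$, but we allow any integer $0\le j\le\min(p,q)$. We have
\begin{equation}
\delta\cL=\cE[\Phi^{[A]}]\cdot\psi^{[A]}+\partial_\mu W^\mu(\Phi^{[A]};\psi^{[A]}).
\end{equation}
The background is one-sided. By (b), the dependence of the following coefficients on
undifferentiated $A$ is therefore a factor $e^{-rA}$:
\begin{align}
\Res\big(\cE[\Phi^{[A]}]\cdot\psi^{[A]}\big)&=e^{-rA}X_\cE\,\ddot A+\cdots,\label{XE}\\
[W^u]_{0,-1}+[W^v]_{-1,0}&=e^{-rA}\,\omega\,\dot A+\cdots .
\end{align}
There is no $\dot A^2$ term in (\ref{XE}). Indeed, by (c), $\cE[\Phi^{[A]}]$ has no pole in $v$
when $\dot A$ is constant, and $\psi^{[A]}$ has no poles at all. By (a), up to $y$ divergences,
\begin{equation}
\delta X=e^{-rA}(X_\cE+\omega),\qquad\delta Y=-r\,e^{-rA}\omega .
\end{equation}

If $r>0$, then $\delta Z(0)=-\omega$, and $\omega$ cancels in $\delta(X+Z)$.

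If $r=0$, then $\delta Z=0$ and $j=q\le p$, and we claim that $\omega=0$. The coefficient
$\omega$ is linear in $\psi_{pq}$. It is unchanged by the boost that multiplies each term of
$\Phi$ and $\psi$ of bidegree $(p',q')$ by $\beta^{p'-q'}$. The background has a limit as
$\beta\to0$, because it is one-sided. For $p>q$ the perturbation tends to zero, so $\omega=0$.
For $p=q$ the limiting pair $(\Phi,\psi_{pp})$ is boost invariant. Property (c), applied to the
covariant density $W^\mu$, again gives $\omega=0$.

In all cases $\delta S=-2\pi\int d^{D-2}y\,X_\cE$. The coefficient $X_\cE$ can be read off at
$A=0$, so it does not depend on $j$, and we can sum over the terms of $\psi$. For one-sided
fields the linearization of (\ref{def}) in $A$ is $A\,\pounds_{v\partial_v}\Phi$. Define smooth
coefficients $C_{mn}$ by
\begin{equation}
\cE'[A\,\pounds_{v\partial_v}\Phi]=\sum_{m,n\ge0}C_{mn}\,\partial_u^m\partial_v^nA\label{C}
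\end{equation}
for an arbitrary function $A(u,v)$. As in (\ref{XY}), we obtain
\begin{equation}
\delta S=-2\pi\int_\Sigma d^{D-2}y\sum_{m,n\ge1}
(-\partial_u)^{m-1}(-\partial_v)^{n-1}(\psi\cdot C_{mn}).\label{dS}
\end{equation}
The terms quadratic in the cone parameter have disappeared, and only the linearized field
equations remain.

\emph{Step 3: from the cone to the horizon.} Since (\ref{C}) is linear, we may insert step
functions for $A$. Cones of this Lorentzian type were used in \cite{DMR}, and a relation
between conical entropy and shock waves was found in \cite{DWWW}. Subtracting a diffeomorphism
does not change (\ref{C}), so we may replace the argument of $\cE'$ by
\begin{equation}
\Delta[A]=A\,\pounds_{v\partial_v}\Phi-\pounds_{Av\partial_v}\Phi .
\end{equation}
Its metric part is $-v(g_{v\mu}\partial_\nu A+g_{v\nu}\partial_\mu A)$. It equals
$-v\,dA\wedge\iota_{\partial_v}B$ for a form and vanishes for a scalar. In particular
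$C_{00}=0$. We use $v\,\delta(v)=0$, Eq.~(\ref{gauss}), and $du\wedge\iota_{\partial_v}B=0$ on
$\cH$. They give
\begin{equation}
\Delta[\Theta(v)]=0,\qquad\Delta[\Theta(u)]=-2v\,\delta(u)\,du^2,\qquad
\Delta[\Theta(u)\Theta(v)]=-2v\,\Theta(v)\,\delta(u)\,du^2,\label{shock}
\end{equation}
with no matter components. Separating the terms of (\ref{C}) with $n=0$ and with $m=0$,
\begin{align}
\cE'\big[\Delta[\Theta(u)\Theta(v)]\big]
={}&\sum_{m,n\ge1}C_{mn}\,\delta^{(m-1)}(u)\,\delta^{(n-1)}(v)\nonumber\\
&+\Theta(v)\,\cE'\big[\Delta[\Theta(u)]\big]+\Theta(u)\,\cE'\big[\Delta[\Theta(v)]\big].
\label{split}
\end{align}
Each product involves distributions in different variables and is well defined.

We integrate (\ref{split}) against $\psi$. By (\ref{dS}), the first term on the right gives
$-\delta S/2\pi$. The last term vanishes by (\ref{shock}). For the middle term, let $F(v)$ be
any smooth function. Then
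\begin{equation}
\int d^Dx\,F\psi\cdot\cE'\big[\Delta[\Theta(u)]\big]
=\int_\cH dv\,d^{D-2}y\sqrt h\,v\,\delta E_{vv}[F\psi]=0
\end{equation}
by self-adjointness and (\ref{mom}). The left side is the integral over $v$ of $F$ times a
fixed smooth function. That function must vanish, so the result is also zero for $F=\Theta$.
Finally, self-adjointness and (\ref{shock}) turn the left side of (\ref{split}) into
$\int_{v>0}dv\,d^{D-2}y\sqrt h\,v\,\delta E_{vv}$. This proves (\ref{int}).

Now apply (\ref{int}) to the cuts $\Sigma_\eta=\{V=f_0(y)+\eta f_1(y)\}$ and differentiate
twice. We arrive at the main result,
\begin{equation}
\boxed{\;\frac{d^2}{d\eta^2}\,\delta S(\Sigma_\eta)
=-2\pi\int_{\Sigma_\eta}d^{D-2}y\sqrt h\,f_1^{\,2}\,\delta E_{VV}\;}\label{main}
\end{equation}
Both sides are local, so the cutoff on $\psi$ is no longer needed.

Suppose that the perturbation is produced by a source with $T_{VV}\ge0$, and that
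$d\,\delta S/d\eta\to0$ as the cuts move to the far future. Then (\ref{main}) gives
$d\,\delta S/d\eta\ge0$, which is the linearized second law. The variation of Wall's entropy is
a local functional of $\psi$ defined by (\ref{main}) with $f_1=1$ \cite{Wall,WY}. Cutting $\psi$
off at late times and integrating twice, we conclude that
\begin{equation}
\delta S=\delta S_{\rm Wall}\label{eq}
\end{equation}
on every cut, for every Lagrangian of Section III.

The cone (\ref{def}) is not the only possible one, an ambiguity known as the splitting problem
\cite{MG}. One may divide $\Phi_{pq}$ into pieces carrying factors $e^{jA}$ with
$0\le j\le\min(p,q)$, keeping the normal metric $2e^Adu\,dv$. Assume that the pieces depend
smoothly and covariantly on the Taylor coefficients, and that those with $j<\min(p,q)$ vanish
on one-sided fields. The pieces found in \cite{MG} from the Einstein equations are of this
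type, being bilinear in the two null extrinsic curvatures. The integral $Z$ still converges,
since only the one-sided terms with $j=q$ survive at $\lambda=0$. Step 2 was carried out for
general $j$. Hence (\ref{wald}), (\ref{main}) and (\ref{eq}) hold for all these splittings.

We end with examples. First let $L$ depend on the Riemann tensor, a vector $B_\mu$ and
$\nabla_\mu B_\nu$. Write $K_{aij}=\frac12\partial_ag_{ij}$, with $a=u,v$. On the cone the poles
that contribute to $Y$ are $R_{uiuj}\simeq\epsilon K_{uij}/u$ \cite{Dong},
$\nabla_uB_u\simeq-\epsilon B_u/u$, and their images under $u\leftrightarrow v$.
Equation (\ref{s}) becomes
\begin{equation}
s=-2\pi\left(4\frac{\partial L}{\partial R_{uvuv}}
+\int_0^1\frac{d\lambda}\lambda\,({\cal D}_u{\cal D}_vL)[\Phi_\lambda]\right),\qquad
{\cal D}_a=4K_{aij}\frac\partial{\partial R_{aiaj}}-B_a\frac\partial{\partial(\nabla_aB_a)},
\label{ex}
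\end{equation}
with no sum on $a$. Without the vector this is Dong's formula. The integral produces his
weights $1/(q_\alpha+1)$, as in the representation of \cite{BCV}. At first order around a
Killing horizon the integral reduces to ${\cal D}_u{\cal D}_vL$. Then (\ref{ex}) reproduces all
five terms of Eq.~(1.22) of \cite{WY}, which was computed from $\delta E_{vv}$. This is an
independent check of (\ref{eq}).

Second, take the theory of \cite{Hirochi},
\begin{equation}
16\pi GL=\sigma R-2\Lambda_0+a_1R^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}
+a_2R^{\mu\nu}R_{\mu\nu}+a_3R^2 .
\end{equation}
With $K_a=h^{ij}K_{aij}$, the Cardy entropy of any surface is the functional of \cite{FPS},
\begin{equation}
S=\frac1{4G}\int_\Sigma d^{D-2}y\sqrt h\Big[\sigma+2a_3R
+a_2\big(R^a{}_a-\tfrac12K^aK_a\big)+2a_1\big(R^{ab}{}_{ab}-K^{aij}K_{aij}\big)\Big].
\label{quad}
\end{equation}
On a Killing horizon of an Einstein metric, $R_{\mu\nu}=2\Lambda g_{\mu\nu}/(D-2)$, this is
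\begin{equation}
S=\frac{(\sigma+F)\cA}{4G}+\frac{a_1}{2G}\int d^{D-2}y\sqrt h\,C^{ab}{}_{ab},\qquad
F=\frac{4\Lambda\,[2a_1+(D-1)(a_2+Da_3)]}{(D-1)(D-2)},
\end{equation}
where $\cA$ is the area and $C$ is the Weyl tensor. The first term is the result of
\cite{Hirochi}. The second is lost when the auxiliary field is given its vacuum value. For the
four-dimensional Kerr--(A)dS black hole, the Gauss equation and the Gauss--Bonnet theorem give
\begin{equation}
S=\frac{\cA}{4G}\big[\sigma+2\Lambda(a_2+4a_3)\big]+\frac{4\pi a_1}G .
\end{equation}

Third, for Gauss--Bonnet gravity, $(a_1,a_2,a_3)=a\,(1,-4,1)$, the Gauss equation reduces the
bracket in (\ref{quad}) to $\sigma+2aR_\Sigma$, where $R_\Sigma$ is the intrinsic scalar
curvature of $\Sigma$. This is the Jacobson--Myers entropy \cite{JM}. In general it differs
from $(\sigma+F)\cA/4G$, even for static black holes.

\section{Conclusion}

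We have obtained the entropy (\ref{S}), (\ref{s}) from the Virasoro algebra of a surface term,
for a general covariant Lagrangian of the metric, scalars and forms and for an arbitrary closed
spacelike surface of codimension two. It equals the Wald entropy on stationary horizons,
including rotating ones. On perturbed horizons it satisfies (\ref{main}). The conical entropy
and Wall's entropy therefore agree at first order for any number of derivatives, and this
agreement holds for all the splittings described in Section V.

The proof of (\ref{main}) needs a regular bifurcation surface, with smooth invariant matter
fields. It does not cover degenerate horizons, Chern--Simons terms or tensor matter other than
forms. Beyond first order the entropy can depend on the splitting, and we make no claim about
its monotonicity there.

\end{document}
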